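\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand\C{\mathcal{C}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\St{\mathcal{S}}
\newcommand\R{\mathbb{R}}
\newcommand\nt{\nabla^{\mathrm{tan}}}
\newcommand\Op{\operatorname{Op}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dv{\operatorname{div}}
\newcommand\jb[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Lossless estimates on conic manifolds]{Lossless Resolvent and Strichartz Estimates on Non-product Conic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact vanishing orders and the leading term of the high energy resolvent near a non-product conic singularity. This removes the loss of order in a theorem of X.~Chen, together with its hypothesis on conjugate points. The resolvent obeys the Euclidean $L^p\to L^{p'}$ bounds, although the Euclidean pointwise bound fails for an open set of metrics over every cross-section. As an application, we prove global Strichartz estimates without loss, including the double endpoint, on manifolds with several cone tips which satisfy the non-trapping resolvent bound.
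\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work on the cone $\C=(0,\infty)\times\Y$, with points $z=(x,y)$ and metric $g=dx^2+x^2h(x,y,dy)$, where
\begin{itemize}
\item $\Y$ is a closed connected manifold of dimension $n-1\geq2$,
\item for $x\le\delta$, $h$ agrees with an arbitrary given family $\tilde h$ of metrics on $\Y$, smooth in $x\in[0,1)$, and we put $h_0=\tilde h|_{x=0}$,
\item the cone is completed by $h=h_0+\chi(x/\delta)(\tilde h-h_0)$, where throughout $\chi\in C_c^\infty([0,2);[0,1])$ equals $1$ on $[0,1]$,
\item $\delta>0$ is sufficiently small in terms of $\tilde h$.
\end{itemize}
Thus nothing is assumed about the germ of the metric at the tip. The completion gives a meaning to the outgoing resolvent. We write $\Delta_\C\ge0$ for the Friedrichs Laplacian, $d$ for the distance, and
\[
e=\tfrac12\partial_x\log\det h,\qquad \Theta=\Big(\frac{\det h}{\det h_0}\Big)^{1/2}=\exp\int_0^xe(s,y)\,ds .
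\]

\subsection{The semiclassical resolvent}

Let $R_\lambda=(\Delta_\C-(\lambda+i0)^2)^{-1}$. On product cones its kernel was described by Guillarmou-Hassell-Sikora \cite{GHS}. Chen \cite[Theorem 1]{Chen} treats the non-product case on a small neighbourhood of the tip, assuming that there are no conjugate points and that $\mathbf e=\sup xe\ll n-1$. At the faces $\mathrm{lf}$, $\mathrm{rf}$ and $\mathrm{rb}_0$, where one of $\lambda x,\lambda x'$ tends to infinity and the other stays bounded, that theorem gives the vanishing order $(n-1-\mathbf e)/2$. It also loses $\mathbf e$ in the order of the diffracted wave. Shrinking the neighbourhood makes $\mathbf e$ small, but in general not zero. Our main result is that there is no loss.

\begin{theorem}\label{thm:res}
The resolvent $R_\lambda$ exists for all $\lambda>0$ and has the following properties, with constants independent of $\lambda$.
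\begin{itemize}
\item[(i)] For $x\ge x'$ its kernel, which is symmetric, satisfies
\[
|R_\lambda(z,z')|\lesssim\Big(\lambda+\frac1{d(z,z')}\Big)^{n-2}\Big(\frac{1+\lambda x'}{1+\lambda x}\Big)^{(n-1)/2}.
\]
\item[(ii)] Let $\mathcal R_\lambda(x,x')$ be the operator on $(\Y,h_0)$ with kernel
\[
\lambda\,(xx')^{(n-1)/2}\,\Theta(z)^{1/2}\,R_\lambda(z,z')\,\Theta(z')^{1/2},
\]
and let $\nu=(\Delta_{h_0}+(n-2)^2/4)^{1/2}$. For $c>0$, $\lambda\ge2$, $x\ge x'\ge c/\lambda$ and $0\le s\le n$,
\[
\Big\|\mathcal R_\lambda(x,x')-\frac{\pi i}2\lambda\sqrt{xx'}\,H^{(1)}_\nu(\lambda x)J_\nu(\lambda x')\Big\|_{H^{s+5}(\Y)\to H^s(\Y)}\le C_c\frac{\log\lambda}{\lambda}.
\]
\item[(iii)] For $\frac{2n}{n+2}\le p\le\frac{2(n+1)}{n+3}$ we have $\|R_\lambda\|_{L^p\to L^{p'}}\lesssim\lambda^{n(2/p-1)-2}$.
\end{itemize}
\end{theorem}

Part (i) gives the order $(n-1)/2$ at all the faces above. Part (ii), applied to the constant function, shows that this order is exact at every $y$. In particular the variable powers $\rho^{-xe/2}$, $\rho=1/(\lambda x)$, which cause the loss in \cite{Chen}, do not occur. Along a radial ray $x$ moves together with $\rho$, and the transport equation turns $e$ into the bounded factor $\Theta^{-1/2}$. For smooth $\varphi$ and $\lambda,\lambda x'\to\infty$, (ii) also gives
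\[
\mathcal R_\lambda(x,x')\varphi=\tfrac i2e^{i\lambda(x-x')}\varphi+\tfrac12e^{i\lambda(x+x')}e^{-i\pi\nu}\varphi+o(1),
\]
so the diffracted wave has the same order as on a product cone. For fixed $x,x'$ this matches the diffraction coefficient of Ford-Wunsch \cite{FW}. We do not rebuild the Legendrian description of the kernel given in \cite{Chen}.

Part (iii) is the estimate of Kenig-Ruiz-Sogge \cite{KRS}, in the range that is optimal on $\R^n$. See \cite{GH} for smooth manifolds with conic ends, and Hintz \cite{Hintz} for lossless $L^2$ estimates at non-product tips.

One would like to replace (iii) by the Euclidean pointwise bound $\lambda^{(n-3)/2}d^{-(n-1)/2}$. On product cones, Jia-Zhang \cite{JZ1,JZ2} prove Euclidean dispersive estimates when the conjugate radius of $\Y$ exceeds $\pi$. In the non-product case no condition on $(\Y,h_0)$ yields the pointwise bound.

\begin{theorem}\label{thm:conj}
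Let $h_1=\partial_xh|_{x=0}$. Suppose that a unit speed geodesic $\sigma:[0,\pi]\to(\Y,h_0)$ satisfies
\begin{equation}\label{focus}
\mathbf f:=h_1(\dot\sigma(0),\dot\sigma(0))+h_1(\dot\sigma(\pi),\dot\sigma(\pi))<0 .
\end{equation}
Then every neighbourhood of the tip contains a geodesic segment with conjugate endpoints $z_0\ne z'$. Moreover, for all neighbourhoods $U\ni z_0$ and $U'\ni z'$,
\[
\lambda^{-(n-3)/2}\sup_{U\times U'}|R_\lambda|\longrightarrow\infty\qquad\text{as }\lambda\to\infty .
\]
\end{theorem}

By invariance of the Liouville measure, \eqref{focus} holds for some $\sigma$ whenever $\int_\Y e(0,y)\,dh_0<0$. So in the case $e\le0$, where \cite{Chen} has no loss, the absence of conjugate points forces $e(0,\cdot)\equiv0$.

\subsection{The Schr\"odinger equation}

Let $\X$ be a connected Riemannian $n$-manifold, $n\ge3$, such that
\begin{itemize}
\item $\X$ is smooth except for finitely many cone tips, near each of which the metric is $dx^2+x^2\tilde h_j(x,y,dy)$ with $\tilde h_j$ arbitrary as above,
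\item with the tips included, $\X$ is either compact, or isometric outside a compact set to the exterior of a Euclidean ball.
\end{itemize}
We study
\begin{equation}\label{schr}
i\partial_tu+\Delta_\X u=F,\qquad u(0)=f .
\end{equation}
A pair $(q,p)$ is admissible if $2\le q\le\infty$ and $2/q+n/p=n/2$. We say that a non-compact $\X$ satisfies the non-trapping bound if, for every compactly supported cut-off $\varphi$ (which may equal $1$ near the tips),
\begin{equation}\label{NT}
\|\varphi(\Delta_\X-\lambda^2)^{-1}\varphi\|_{L^2\to L^2}\lesssim|\lambda|^{-1},\qquad\Re\lambda\gg1,\quad0<\Im\lambda\le1 .
\end{equation}
Baskin-Wunsch \cite[Theorem 1]{BW} prove \eqref{NT} when the geometric geodesics are non-trapping, no three tips are collinear, and no two tips are conjugate.

\begin{theorem}\label{thm:str}
Let $(q,p)$ and $(\tilde q,\tilde p)$ be any admissible pairs.
\begin{itemize}
\item[(i)] If $\X$ satisfies \eqref{NT}, then the solution of \eqref{schr} obeys
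\begin{equation}\label{str}
\|u\|_{L^q(\R;L^p)}\lesssim\|f\|_{L^2}+\|F\|_{L^{\tilde q'}(\R;L^{\tilde p'})} .
\end{equation}
On the cone $\C$, \eqref{str} holds unconditionally.
\item[(ii)] On every $\X$, whatever its trapping,
\[
\|e^{it\Delta_\X}f\|_{L^q([0,1];L^p)}\lesssim\|(1+\Delta_\X)^{1/(2q)}f\|_{L^2}.
\]
\end{itemize}
\end{theorem}

Lossless estimates were known for product singularities \cite{Ford,BMW,ZZ}. For non-product ones, the best result known to us is \cite[Theorem 2]{Chen}. It is homogeneous and local in time, excludes conjugate points near the tips, and loses $\mathbf e/(q(n+\mathbf e/2))$ derivatives, a loss which that paper expects to be unavoidable. Its proof also rests on \eqref{NT}, quoted from \cite{BW}. We keep this hypothesis; some restriction on trapping is needed already on smooth manifolds. Part (ii) extends the theorem of Burq-G\'erard-Tzvetkov \cite{BGT} to conic manifolds.

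In view of Theorem \ref{thm:conj}, we never follow a wave past the tip with a parametrix. We use instead
\begin{itemize}
\item a Morawetz estimate in the norms of Perthame-Vega \cite{PV}, whose tangential term is square summable over all scales,
\item local estimates on each scale for the waves which are not radial, following the principle of Staffilani-Tataru \cite{ST} and Tataru \cite{T},
\item a parametrix of Isozaki-Kitada type, covering all scales at once, for the nearly radial waves.
\end{itemize}
For the use of such parametrices at infinity see \cite{BT,BM}. Commuting with the Laplacian of the cross-section, as we do in Section \ref{sec:kernel}, goes back to Melrose-Wunsch \cite{MW}.

\subsection*{Outline}
Section \ref{sec:rescale} rescales the problem and lists the quoted results. Section \ref{sec:mor} proves the Morawetz estimate, and Sections \ref{sec:radial} and \ref{sec:tan} convert it into $L^p$ estimates. Theorems \ref{thm:res}, \ref{thm:conj} and \ref{thm:str} are proved in Sections \ref{sec:kernel}, \ref{sec:conj} and \ref{sec:str}.

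\section{The rescaled operator}\label{sec:rescale}

\subsection{The tangent cone}

Put $\hbar=1/\lambda$ and $r=x/\hbar$. Let $\mathfrak C$ be the cone with metric $dr^2+r^2h_0$, and let $P_0$ be its Laplacian. Until the end of Section \ref{sec:kernel}, gradients, balls and norms refer to $\mathfrak C$, and $\|\cdot\|$ is an $L^2$ norm. All constants are uniform in $\hbar\in(0,\infty)$ and in small $\delta$. The operator
\[
P=\Theta^{1/2}\hbar^2\Delta_\C\,\Theta^{-1/2}=P_0+r^{-2}K(r)
\]
is real and self-adjoint on $L^2(\mathfrak C)$. Here
\[
K=\Theta^{1/2}\Delta_h\Theta^{-1/2}-\Delta_{h_0}+\Theta^{-1/2}\big[\big((r\partial_r)^2+(n-2)r\partial_r\big)\Theta^{1/2}\big]
\]
is a symmetric second order differential operator on $(\Y,h_0)$. Its coefficients, and all their derivatives under $r\partial_r$ and $\partial_y$, are $O(\kappa(r))$, where $\kappa(r)=\hbar r\,1_{\{\hbar r\le2\delta\}}$. With $A_R=\{R<r<2R\}$,
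\begin{equation}\label{dini}
\sum_{R\in2^{\mathbb Z}}\sup_{A_R}\kappa\lesssim\delta .
\end{equation}
If $G=(P-1-i0)^{-1}$, then
\begin{equation}\label{scale}
R_\lambda(z,z')=\lambda^{n-2}\,\Theta(z)^{-1/2}\,G(\lambda x,y,\lambda x',y')\,\Theta(z')^{-1/2}.
\end{equation}

We write $\nt=r^{-1}\nabla_{h_0}$ and use the norms
\begin{gather*}
\|f\|_B=\sum_{R\in2^{\mathbb Z}}R^{1/2}\|f\|_{L^2(A_R)},\qquad\|u\|_{B^*}=\sup_{R>0}R^{-1/2}\|u\|_{L^2(A_R)},\\
\|u\|_{\dot E}=\|\nabla u\|_{B^*}+\|u/r\|_{B^*}+\|r^{-1/2}\nt u\|,\qquad\|u\|_E=\|u\|_{\dot E}+\|u\|_{B^*}.
\end{gather*}
For functions of $t\in[0,T]$, the $L^2$ norms in these definitions are taken in space-time. No constant will depend on $T$. Finally we set
\[
p_0=\tfrac{2(n+1)}{n+3},\quad q_0=p_0',\quad2^*=\tfrac{2n}{n-2},\quad2_*=\tfrac{2n}{n+2},\quad\St=L^2_tL^{2^*},\quad\St'=L^2_tL^{2_*}.
\]

\subsection{The functional calculus}

Hardy's inequality $\|u/r\|\lesssim\|\partial_ru\|$ and a partition of unity on $\Y$ give $\|u\|_{2^*}^2\lesssim\|\nabla u\|^2\sim\jb{Pu,u}$. Balls of radius $a$ have volume comparable to $a^n$. These facts imply Gaussian upper bounds for $e^{-tP}$, as well as Moser's estimate \cite{SC}: if $u\in H^1$ solves $(P-1)u=0$ in a ball $2D$ of radius $2a\le2$, possibly containing the tip, then
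\begin{equation}\label{moser}
\|u\|_{L^\infty(D)}\lesssim a^{-n/q}\|u\|_{L^q(2D)},\qquad q\ge2 .
\end{equation}
The Gaussian bounds give Mikhlin's multiplier theorem for $P$ \cite{DOS}. Hence the Littlewood-Paley inequalities hold in $L^p$ for $1<p<\infty$, and $C_c^\infty$ functions of $P$ map $L^p$ to $L^q$ for $1<p\le q<\infty$.

For $0\le s\le1$ the commutator $[P,\jb r^s]$ maps $H^1$ to $L^2$. Therefore, for bounded $w$,
\begin{equation}\label{weight}
\|\jb r^{s}(P-w)^{-1}\jb r^{-s}\|\lesssim|\Im w|^{-2},\qquad|s|\le1 .
\end{equation}
By the Helffer-Sj\"ostrand formula, $C_c^\infty$ functions of $P$ act on $\jb r^{-1}L^2\subset B$ and on $\jb rL^2\supset E$.

Fix $\psi\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/3,3]$. We say that $u$ has \emph{unit frequency} if $u=\psi(P)u$. Fix also $\psi_0\in C_c^\infty((1/3,3))$, equal to $1$ near $1$, with $\sum_{j\in\mathbb Z}\psi_0(4^{-j}\cdot)=1$ on $(0,\infty)$.

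Write $[u]=|\nabla u|+|u|/r+|u|$. If $f$ and $u$ have unit frequency and $1<p\le2$, then
\begin{equation}\label{pair}
\int|f|\,[u]\lesssim\|f\|_p\|u\|_{p'} .
\end{equation}
Indeed $\|Pu\|_{p'}\lesssim\|u\|_{p'}$. So $\|u\|_{p'}$ controls $[u]$ in $L^{p'}(r>1)$ by interior regularity, and in $L^2(r<1)$ by the inequalities of Caccioppoli and Hardy. Moreover $\|f\|_2\lesssim\|f\|_p$.

\subsection{The quoted dispersive estimates}

The theorem of Keel-Tao \cite[Theorem 1.2]{KT} concerns uniformly bounded operators $V(t)$ from a Hilbert space to $L^2$ with $\|V(t)V(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-k}$. It says that $V(t)$ maps into $L^q_tL^p$, and that $\int_{s<t}V(t)V(s)^*\,ds$ maps $L^{\tilde q'}_tL^{\tilde p'}$ to $L^q_tL^p$. Both pairs must satisfy $q\ge2$, $p<\infty$ and $1/q+k/p=k/2$.

Next let $D\subset\R^n$ be a ball of radius $\ell\gtrsim1$. Let $L=-\partial_jg^{jk}\partial_k$ be real, symmetric and uniformly elliptic on $2D$, with $|\partial^\alpha g^{jk}|\le C_\alpha\ell^{-|\alpha|}$ and $C_\alpha$ small for $|\alpha|=1,2$. All functions below are supported in $D$, and the constants are uniform in this class of operators.

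If $(L-1)v=f_1+f_2$, then
\begin{equation}\label{loc1}
\|v\|_{q_0}\lesssim\|f_1\|_{p_0}+\ell^{1/2}\|f_2\|+\ell^{-1/2}\|v\| .
\end{equation}
This is \cite[Theorem 2(a)]{KoT}, rescaled and combined with the elliptic estimate for large frequencies; see also \cite{FS}.

If $\ell=1$ and $(i\partial_t+L)v=F_1+F_2$, then by \cite{T} (see also \cite[Section 1]{MMT})
\begin{equation}\label{loc2}
\|v\|_{\St\cap L^\infty L^2}\lesssim\|v(0)\|+\|F_1\|_{\St'}+\|F_2\|_{L^2H^{-1/2}} .
\end{equation}
We rescale this and use $\|\dv Y\|_{H^{-1/2}}^2\le\|Y\|\,\|\dv Y\|$. For general $\ell$ and $F_2=\dv Y+F_3$, we obtain
\begin{equation}\label{loc3}
\|v\|_{\St}\lesssim\|v(0)\|+\|F_1\|_{\St'}+\ell^{1/2}\|Y\|_{L^2H^1}+\ell\|F_3\|_{L^2L^2} .
\end{equation}

\section{The Morawetz estimate}\label{sec:mor}

We call $u$ \emph{outgoing} if, for large $r$, its component in each eigenspace of $\nu$ is $r^{1-n/2}H^{(1)}_\nu(r)$ times a fixed eigenfunction.

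\begin{proposition}\label{prop:mor}
\leavevmode
\begin{itemize}
\item[(a)] For $f\in B$ the limit $u=Gf$ exists in $H^1_{\mathrm{loc}}$, and
\[
\|u\|_E^2\lesssim\int|f|\,[u],\qquad\|u\|_E\lesssim\|f\|_B .
\]
If $f$ has bounded support, then $Gf$ is the only outgoing solution in $E$ of $(P-1)u=f$.
\item[(b)] If $u\in C^1([0,T];L^2)$ has unit frequency and $(i\partial_t+P)u=F$, then
\[
\|u\|_E^2+\|u\|_{L^\infty L^2}^2\lesssim\|u(0)\|^2+\|F\|_{\St'}\|u\|_{\St} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The commutator.} For $R>0$ put $m=r/(r+R)$, $\mathbf d=m'+(n-1)m/r$ and $M_R=2m\partial_r+\mathbf d$. This operator is skew-symmetric, and $|M_Ru|\lesssim|\partial_ru|+|u|/r$. For $u$ in the domain of $P$, integration by parts gives
\begin{multline*}
\Re\jb{Pu,M_Ru}=\int\Big(2m'|\partial_ru|^2+\frac{2m}r|\nt u|^2+\frac12(P_0\mathbf d)|u|^2\Big)\\-\jb{m\,\partial_r(r^{-2}K)u,u}.
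\end{multline*}
To justify this, cut $m$ off at $r\sim1/N$ and $r\sim N$. The errors are at most $C_R\int(|\nabla u|^2+|u|^2/r^2)$, taken over these two shells, and so tend to zero. A computation shows that
\[
r(r+R)^2P_0\mathbf d=(n-1)(n-3)+(1-m)\big(4(n-1)-6m\big)\ge2(1-m).
\]
The integral therefore controls $R^{-1}\int_{A_R}(|\nabla u|^2+|u|^2/r^2)$ and, as $R\to0$, also $\|r^{-1/2}\nt u\|^2$. The term with $K$ is bounded by $C\int\kappa\,(r^{-1}|\nt u|^2+r^{-3}|u|^2)$. This is finite since $\kappa\le\hbar r$, and it is $O(\delta\|u\|_{\dot E}^2)$ by \eqref{dini}. For small $\delta$ we conclude that
\begin{equation}\label{mor}
\|u\|_{\dot E}^2\lesssim\sup_R\Re\jb{Pu,M_Ru}.
\end{equation}
If $\chi_R$ is a cut-off adapted to $A_R$, one integration by parts gives
\begin{equation}\label{mor2}
|\jb{Pw,\chi_R^2u}|\lesssim R\,\|w\|_{\dot E}\|u\|_{\dot E}.
\end{equation}
Both inequalities also hold with the pairings taken in space-time.

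\emph{Proof of (a).} Let $u=(P-1-i\varsigma)^{-1}f$ with $f\in C_c^\infty$ and $0<\varsigma<1$. Then $\varsigma\|u\|_{H^1}^2\lesssim|\jb{f,u}|$, so \eqref{mor} gives $\|u\|_{\dot E}^2\lesssim\int|f|[u]$. Since $\|\chi_Ru\|^2=\Re\jb{Pu-f,\chi_R^2u}$, \eqref{mor2} gives the same bound for $\|u\|_{B^*}^2$. Also $\int|f|[u]\lesssim\|f\|_B\|u\|_E$.

By interior regularity, subsequences converge in $H^1_{\mathrm{loc}}$ as $\varsigma\to0$. The limits are outgoing because $K=0$ for large $r$. An outgoing solution in $E$ of the homogeneous equation is $H^1$ near the tip, so its flux through $\{r=\mathrm{const}\}$ vanishes. This flux is a positive multiple of the sum of the squared moduli of its Hankel coefficients. So the solution vanishes for large $r$, and then everywhere by unique continuation. This proves uniqueness and convergence. The case of general $f\in B$ follows by density.

\emph{Proof of (b).} We have
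\[
\Re\jb{Pu,M_Ru}=\Re\jb{F,M_Ru}+\tfrac12\partial_t\jb{-iu,M_Ru},
\]
and $|\jb{u,M_Ru}|\lesssim\|u\|^2$ at unit frequency. The energy identity, \eqref{mor} and \eqref{pair} give the claim with $\dot E$ in place of $E$. The same bound holds for $w=P^{-1}\psi(P)u$, because $P^{-1}\psi(P)$ is bounded on $L^p$. Now \eqref{mor2} bounds $\|u\|_{B^*}$.
\end{proof}

\section{The radial parametrix}\label{sec:radial}

\subsection{The phase}

Fix $y_0\in\Y$. Using normal coordinates on both sides, identify a neighbourhood of $y_0$ in $(\Y,h_0)$ with a neighbourhood of $e_1$ in the unit sphere. A sector of $\mathfrak C$ then becomes a sector of $\R^n$, with points $z$ and $|z|=r$. For a small $\epsilon>0$ we put
\[
\Gamma_k=\{z\ne0:\angle(z,e_1)<k\epsilon\}.
\]
Let $S^k$ be the class of functions with $|\partial_z^\alpha\partial_\xi^\beta c|\lesssim|z|^{k-|\alpha|}$. After identifying half densities, $P=-\partial_jg^{jk}\partial_k+V$ on $L^2(dz)$, with $g^{jk}\in S^0$, $g^{jk}=\delta^{jk}+O(\epsilon+\delta)$ and $V\in S^{-2}$. We write $\mathsf p=g^{jk}\zeta_j\zeta_k$.

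\begin{lemma}\label{lem:phase}
If $\epsilon$ is small and $\delta\le\epsilon^4$, there is a real function $\phi(z,\xi)$ on $\Gamma_9\times\Gamma_9$, homogeneous of degree one in $\xi$, such that $\mathsf p(z,\partial_z\phi)=|\xi|^2$ and
\begin{equation}\label{phase}
|\partial_z^\alpha\partial_\xi^\beta(\phi-z\cdot\xi)|\le C_{\alpha\beta}\,\epsilon^{(4-|\alpha|-|\beta|)_+}|z|^{1-|\alpha|}|\xi|^{1-|\beta|},
\end{equation}
with $C_{\alpha\beta}$ independent of $\epsilon$ and $y_0$.
\end{lemma}

\begin{proof}
View $\omega=\xi/|\xi|$ as a point of $\Y$, put $s=1/r$, and write $\phi=|\xi|(r-W(s,y,\omega))$. The eikonal equation follows from
\[
\partial_sW+\mathcal H(s,y,\partial_yW)=0,\qquad\mathcal H(s,y,\eta)=\frac{|\eta|^2}{1+\sqrt{1-s^2|\eta|^2}},
\]
where $|\eta|$ is measured in $h(\hbar/s)$. This is solved by the action $W$ of the trajectory of $\mathcal H$ which starts over $\omega$ at time $0$, with momentum $|\eta_0|\ll1/s$, and reaches $y$ at time $s$. It remains to show that this trajectory exists, is unique, and obeys uniform estimates.

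The problem is invariant under $(s,\eta,\hbar,W)\mapsto(Rs,\eta/R,R\hbar,W/R)$, so we may take the final time in $[1/2,2]$. For $0\le s\le2$ and small $\eta$, each $(y,\eta)$-derivative of $\mathcal H$ is within $O(\delta)$ of the same derivative for the constant family $h_0$. For $s\ge1/2$ this also holds for derivatives involving $s$. By Gronwall's inequality, the flows and the actions of the two families are $O(\delta)$-close in every $C^k$.

For $h_0$, the trajectory is a geodesic of length $\arcsin(s|\eta_0|)$. So $\eta_0\mapsto y$ is a diffeomorphism near $\eta_0=0$, and $r-W=r\cos d_{h_0}(y,\omega)$. By the inverse function theorem, $W$ is defined for $h$ as well, in a fixed neighbourhood of $\{y=\omega\}$, and
\[
r-W=r\cos d_{h_0}(y,\omega)+O_{C^k}(\delta).
\]
In normal coordinates any smooth metric satisfies $d(y,\omega)^2=|y-\omega|^2+O(|y|^4+|\omega|^4)$. Hence $\cos d_{h_0}(y,\omega)-z\cdot\xi/(|z||\xi|)$ is smooth and vanishes to fourth order at $(y_0,y_0)$. This gives \eqref{phase}.
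\end{proof}

\subsection{The amplitude}

Let $\mathbf a=(\det\partial_z\partial_\xi\phi)^{1/2}$. Differentiating the eikonal equation in $\xi$ shows that the field $g^{jk}\partial_k\phi\,\partial_j$ is constant in the coordinates $z\mapsto\partial_\xi\phi$. It therefore preserves the measure $\mathbf a^2dz$. This is the transport equation, so
\[
(P-|\xi|^2)(e^{i\phi}\mathbf a)=e^{i\phi}P\mathbf a .
\]
We choose real cut-offs such that
\begin{itemize}
\item $\chi_1\in S^0$ is supported in $\Gamma_1\cap\{r\ge1\}$,
\item $\chi_2\in S^0$ is supported in $\Gamma_6\cap\{r\ge1/4\}$ and equals $1$ on $\Gamma_5\cap\{r\ge1/2\}$,
\item $\beta\in C_c^\infty(\Gamma_4\cap\{1/5<|\xi|<5\})$ equals $1$ on $\Gamma_3\cap\{1/4\le|\xi|\le4\}$.
\end{itemize}
Put $a=\chi_1(z)\beta(\xi)\mathbf a$ and $b=\chi_2(z)\beta(\xi)\mathbf a$. For amplitudes $c$ supported in $\supp\chi_2\times\supp\beta$, define
\[
I_cw(z)=(2\pi)^{-n/2}\int e^{i\phi(z,\xi)}c(z,\xi)w(\xi)\,d\xi,\qquad Q=I_aI_b^* .
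\]
Then
\begin{equation}\label{inter}
I_b^*P=|\xi|^2I_b^*+I_{\mathbf c}^*,\qquad\mathbf c=c_1+c_2,
\end{equation}
where $c_1\in S^{-1}$ is supported over $\supp d\chi_2$ and $c_2=\chi_2\beta P\mathbf a\in S^{-2}$.

Let $\Psi^{j,k}$ denote the operators $\Op(m)$, in the left quantization, with $|\partial_z^\alpha\partial_\zeta^\gamma m|\lesssim\jb z^{k-|\alpha|}\jb\zeta^{j-|\gamma|}$. Since $\Gamma_9$ is convex,
\[
\Phi:=\phi(z,\xi)-\phi(z',\xi)=(z-z')\cdot\zeta,\qquad\zeta=\int_0^1\partial_z\phi(tz+(1-t)z',\xi)\,dt .
\]
The cone is narrow, so $|tz+(1-t)z'|\sim t|z|+(1-t)|z'|$. Hence $\zeta$ is a symbol of order zero in $z$ and $z'$ separately. By \eqref{phase},
\begin{equation}\label{zeta}
\zeta=\xi+O(\epsilon^3),\qquad\partial_\xi\zeta=\mathrm{Id}+O(\epsilon^2),\qquad\partial_\xi^2\zeta=O(\epsilon).
\end{equation}
Taking $\zeta$ as the variable of integration shows that $I_cI_{c'}^*\in\Psi^{-\infty,0}$ for $c,c'\in S^0$. In particular $I_c$ maps $L^2$ to $L^q$ for $2\le q\le\infty$. It also shows that
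\begin{equation}\label{Qsymb}
Q-\Op(\mathsf q)\in\Psi^{-\infty,-1},\qquad\mathsf q(z,\partial_z\phi(z,\xi))=\chi_1(z)\beta(\xi)^2 .
\end{equation}
Note that $\mathsf q(z,\zeta)=\chi_1(z)$ when $\zeta\in\Gamma_2$ and $1/3\le|\zeta|\le3$.

\subsection{The decay estimates}

From now on $\epsilon$ is small and fixed, and constants may depend on it.

\begin{lemma}\label{lem:decay}
For $c,c'\in S^0$ and $2\le q\le\infty$,
\begin{align}
\|I_ce^{it|\xi|^2}I_{c'}^*\|_{L^1\to L^\infty}&\lesssim|t|^{-n/2},&&t\neq0,\label{disp}\\
\|I_ae^{it|\xi|^2}I_{\mathbf c}^*\jb r^{3/4}\|_{L^2\to L^q}&\lesssim\jb t^{-5/4},&&t\ge0 .\label{err}
\end{align}
\end{lemma}

\begin{proof}
Both kernels have the phase $\Phi+t|\xi|^2$. If $|z-z'|\ge20|t|$, its $\xi$-gradient is comparable to $|z-z'|$ by \eqref{zeta}, and the kernel is $O(\jb{z-z'}^{-N})$. Otherwise $\Phi/t+|\xi|^2$ is bounded in $C^\infty$ and has Hessian $2\,\mathrm{Id}+O(\epsilon)$, and stationary phase applies. This proves \eqref{disp}.

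For $t\ge0$, \eqref{phase} shows that the gradient is $z+2t\xi-z'+O(\epsilon^3(|z|+|z'|))$. On $\supp a$, the vector $z+2t\xi$ lies in $\Gamma_4$ and has length at least $\frac9{10}|z|+\frac t3$. If $z'\notin\Gamma_5$ or $|z'|\le\frac12+\frac t{10}$, the gradient is therefore comparable to $|z|+|z'|+t$. So $c_1$ and $\chi(20r/t)c_2$ contribute kernels of size $O((|z|+|z'|+t)^{-N})$. For the remaining part, $\jb t^{5/4}\jb r^{3/4}(1-\chi(20r/t))c_2$ is bounded in $S^0$.
\end{proof}

\begin{proposition}\label{prop:radial}
For $u\in E$, respectively $u\in C^1([0,T];L^2)$, of unit frequency,
\begin{align}
\|Qu\|_{q_0}&\lesssim\|(P-1)u\|_{p_0}+\|u\|_E,\label{Q1}\\
\|Qu\|_{\St}&\lesssim\|(i\partial_t+P)u\|_{\St'}+\|u\|_{L^\infty L^2}+\|u\|_E .\label{Q2}
\end{align}
The same holds for the complex conjugate operator $\overline Q$.
\end{proposition}

\begin{proof}
The claims for $\overline Q$ follow from those for $Q$, applied to $\bar u$ and to $\bar u(T-t)$.

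\emph{Proof of \eqref{Q2}.} Let $F=(i\partial_t+P)u$. By \eqref{inter} and Duhamel's formula,
\[
Qu(t)=I_ae^{it|\xi|^2}I_b^*u(0)-i\int_0^tI_ae^{i(t-s)|\xi|^2}\big(I_b^*F(s)-I_{\mathbf c}^*u(s)\big)\,ds .
\]
By \eqref{disp}, the theorem of Keel-Tao applies to the pair $(I_ae^{it|\xi|^2},I_be^{it|\xi|^2})$, viewed as one operator into $L^2$ of two copies of $\R^n$. This bounds the terms with $u(0)$ and $F$. By \eqref{err} and Young's inequality, the last term is $O(\|\jb r^{-3/4}u\|_{L^2L^2})=O(\|u\|_E)$.

\emph{Proof of \eqref{Q1}.} Let $v=\chi(r/R)u$. Then $(P-1)v=f_1+f_2$, where $f_1=\chi(r/R)(P-1)u$. The commutator term $f_2$ is supported in $\overline{A_R}$, and $R^{1/2}\|f_2\|\lesssim\|u\|_E$. Since $I_b^*v$ is smooth, \eqref{inter} gives
\[
Qv=I_a(|\xi|^2-1+i0)^{-1}\big(I_b^*(f_1+f_2)-I_{\mathbf c}^*v\big).
\]
We have $(|\xi|^2-1+i0)^{-1}=-i\int_0^\infty e^{it(|\xi|^2-1)}dt$. So by \eqref{err} the term with $I_{\mathbf c}^*$ is $O(\|u\|_E)$ in $L^{q_0}$.

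Let $\mathcal K$ be the kernel of $I_a(|\xi|^2-1+i0)^{-1}I_b^*$. For $c,c'\in\{a,b\}$ put $\mathcal K_{cc'}=\int_{|\omega|=1}e^{i\Phi}c(z,\omega)c'(z',\omega)\,d\omega$. We use polar coordinates $\xi=\rho\omega$ and \eqref{zeta}.
\begin{itemize}
\item If $|z_1-z_1'|\le|z-z'|/2$, then $|\nabla_\omega\Phi|\gtrsim|z-z'|$. So $\mathcal K$ and $\mathcal K_{cc'}$ are $O(\jb{z-z'}^{-N})$.
\item Otherwise $|\Phi|\gtrsim|z-z'|$, and $\Phi$ has the sign of $z_1-z_1'$. Up to a rapidly decreasing error, the $\rho$-integral is given by the residue at $\rho=1$ if $z_1<z_1'$, and it vanishes if $z_1>z_1'$. The Hessian of $\Phi$ in $(\omega_2,\dots,\omega_n)$ is $-(z_1-z_1')(\mathrm{Id}+O(\epsilon))$, so $|\mathcal K_{cc'}|\lesssim|z_1-z_1'|^{-(n-1)/2}$.
\end{itemize}
In both cases
\[
\mathcal K=-\pi i(2\pi)^{-n}\,1_{\{z_1<z_1'\}}\,\mathcal K_{ab}+O(\jb{z-z'}^{-N}).
\]
Now $\mathcal K_{cc'}$ is the kernel of $V_c(z_1)V_{c'}(z_1')^*$, where $V_c(z_1):L^2(\mathbb S^{n-1})\to L^2(\R^{n-1})$ has kernel $e^{i\phi}c$. These operators are uniformly bounded, by the first case and Schur's test. We apply the theorem of Keel-Tao to $(V_a,V_b)$, with time $-z_1$, exponent $k=(n-1)/2$, and the pairs $(q_0,q_0)$ and $(\infty,2)$. Together with Young's inequality for the error, this shows that $\mathcal K$ maps $L^{p_0}+L^1_{z_1}L^2$ to $L^{q_0}$. Since $\|f_2\|_{L^1_{z_1}L^2}\lesssim R^{1/2}\|f_2\|$, we obtain \eqref{Q1} from Fatou's lemma as $R\to\infty$.
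\end{proof}

\section{The elliptic and tangential regimes}\label{sec:tan}

\begin{proposition}\label{prop:key}
The estimates \eqref{Q1} and \eqref{Q2} remain true with $u$ in place of $Qu$.
\end{proposition}

\begin{proof}
The norm $\|u\|_E$ controls $\|u\|_{H^1(r<3)}$, so Sobolev's inequality handles $\{r<2\}$. By a finite partition of unity on $\Y$, it remains to estimate $\chi_1u$.

Take $\psi_1\in C_c^\infty((1/8,8))$ equal to $1$ on $[1/5,5]$, and put
\[
m_0=\chi_1(z)-\mathsf q(z,\zeta)-\mathsf q(z,-\zeta),\quad m_1=(1-\psi_1(\mathsf p))m_0,\quad m_2=\psi_1(\mathsf p)m_0 .
\]
Let $\tilde u=\chi_3u$, where $\chi_3\in S^0$ is supported in $\Gamma_8\cap\{r\ge1/8\}$ and equals $1$ near $\supp\chi_2$. By \eqref{Qsymb},
\[
\chi_1u=Qu+\overline Qu+\Op(m_1)\tilde u+\Op(m_2)\tilde u+\mathcal E\tilde u,\qquad\mathcal E\in\Psi^{-\infty,-1}.
\]
Proposition \ref{prop:radial} covers the first two terms. The last term is $O(\|\jb r^{-1}u\|)$ in $H^1$. This suffices, since $\|\jb r^{-1}u\|\lesssim\|u\|_E$ and $H^1\subset L^{q_0}\cap L^{2^*}$.

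\emph{The elliptic regime.} For $w$ in a small complex neighbourhood of $[1/4,4]$, the symbol $m_1/(\mathsf p-w)$ is holomorphic in $w$, and
\[
\Op(m_1)\chi_3=\Op\big(m_1/(\mathsf p-w)\big)\chi_3(P-w)+\mathcal E_w,
\]
where $\mathcal E_w\in\Psi^{-1,-1}$ uniformly in $w$. Compose with the Helffer-Sj\"ostrand formula for $\psi(P)$. The first term integrates to zero by holomorphy. By \eqref{weight}, the second gives $\|\Op(m_1)\tilde u\|_{H^1}\lesssim\|\jb r^{-1}u\|$.

\emph{The tangential regime.} Let $v=\Op(m_2)\tilde u$ and
\[
\mathcal N=\|r^{-1/2}\nt u\|+\|\jb r^{-1}u\| .
\]
On $\supp m_2$ we have $z\in\Gamma_1$, $\pm\zeta\notin\Gamma_2$ and $|\zeta|\sim1$. So every symbol supported there is a combination, with coefficients of the same order, of the symbols $(z_j\zeta_l-z_l\zeta_j)/|z|$ of tangential derivatives. If such a symbol $m$ has order $k$ in $z$, it follows that
\begin{equation}\label{tang}
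\|r^{-1/2-k}\Op(m)\tilde u\|_{H^1}\lesssim\mathcal N .
\end{equation}
This applies to $m_2$, and to the symbols $n_l=-\zeta_l|\zeta|^{-2}\{\mathsf p,m_2\}$ of order $-1$. By the symbol calculus,
\[
Pv=\Op(m_2)\chi_3Pu+\sum_l\partial_l\Op(n_l)\tilde u+\mathcal E'u,\qquad\mathcal E'\in\Psi^{-\infty,-2}.
\]

Cover $\supp\chi_1$ by balls $D_j$ of bounded overlap, with centres $z^j$ and radii $\ell_j=c|z^j|$, where $c\ll\epsilon$. Let $\theta_j$ be a subordinate partition of unity with $|\partial^\alpha\theta_j|\lesssim\ell_j^{-|\alpha|}$. With $L=P-V$, we have $[L,\theta_j]v=-2\partial_k(g^{kl}v\,\partial_l\theta_j)+O(\ell_j^{-2})v$. Hence
\[
L(\theta_jv)=\theta_j\Op(m_2)\chi_3Pu+\dv Y_j+Z_j,
\]
where $Y_j$ and $Z_j$ are supported in $D_j$. By \eqref{tang},
\[
\sum_j\big(\ell_j\|Y_j\|_{H^1}^2+\ell_j^2\|Z_j\|^2+\ell_j^{-1}\|\theta_jv\|^2\big)\lesssim\mathcal N^2 .
\]
Apply \eqref{loc1}, respectively \eqref{loc3}, to each $\theta_jv$, and sum the squares. This is permitted by the bounded overlap, because the Lebesgue exponents are at least $2$ on the left and at most $2$ on the right. The operator $\Op(m_2)$ is bounded on every $L^p$. Finally $\mathcal N$, respectively its $L^2_t$ norm, is $O(\|u\|_E)$.
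\end{proof}

\section{The resolvent kernel}\label{sec:kernel}

We now prove Theorem \ref{thm:res}. By \eqref{scale} it is enough to treat $G$. Since $P$ is real, $G$ is its own transpose.

\subsection{The $L^p$ bounds}

Let $f\in C_c^\infty$, $2_*\le p\le p_0$ and $f_0=\psi_0(P)f\in B$. Then $u=Gf_0\in E$ has unit frequency. Propositions \ref{prop:key} and \ref{prop:mor}(a), together with \eqref{pair}, give
\[
\|u\|_{q_0}\lesssim\|f_0\|_{p_0}+\|u\|_E<\infty,\qquad\|u\|_E^2\lesssim\|f_0\|_{p_0}\|u\|_{q_0}.
\]
Hence $\|u\|_{p'}+\|u\|_{B^*}\lesssim\|f_0\|_{p_0}\lesssim\|f\|_p$. The operator $G(1-\psi_0(P))$ maps $L^p\subset H^{-1}$ to $H^1\subset L^{p'}\cap B^*$. This proves (iii). With duality, it also shows that
\begin{equation}\label{GB}
G:L^{p_0}\to B^*,\qquad G:B\to L^{q_0}.
\end{equation}

\subsection{Angular regularity}

Let $\Lambda=(1+\Delta_{h_0})^{1/2}$.

\begin{lemma}\label{lem:ang}
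Let $0\le s\le n+1$, and let $f$ have bounded support with $\Lambda^sf\in B$. Then $\Lambda^sGf=Gf_s$ for some $f_s$ with $\|f_s\|_B\lesssim\|\Lambda^sf\|_B$.
\end{lemma}

\begin{proof}
We have $\Lambda^sP\Lambda^{-s}=P+Z$, where $Z=r^{-2}[\Lambda^s,K]\Lambda^{-s}$. The operator $r^2Z$ has norm $O(\kappa)$ from $H^1(\Y)$ to $L^2(\Y)$. By \eqref{dini}, $\|Z\|_{E\to B}\lesssim\delta$. So for small $\delta$ we may put $f_s=(1+ZG)^{-1}\Lambda^sf$, which has bounded support. Then $\Lambda^{-s}Gf_s$ is an outgoing solution in $E$ of $(P-1)u=f$, and hence equals $Gf$.
\end{proof}

If $u=Gf$, then $v=r^{(n-1)/2}u$ solves
\begin{equation}\label{ode}
-v''+r^{-2}\mathcal Lv-v=\tilde f,\qquad\mathcal L=\Delta_{h_0}+\tfrac{(n-1)(n-3)}4+K,
\end{equation}
where $\tilde f=r^{(n-1)/2}f$. Put $\Pi_R=\chi(\Lambda/(c_0R))$, with $c_0$ so small that $|\jb{\mathcal Lw,w}|\le R^2\|w\|^2/2$ on the range of $\Pi_R$. The $\Pi_R$ form a bounded family of pseudodifferential operators of order zero on $\Y$.

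\begin{lemma}\label{lem:trace}
Let $f$ have bounded support, and let $0\le s\le n$, $R\ge c>0$ and $R\le r\le2R$. Then, with constants depending on $c$,
\[
\|\Pi_R\Lambda^sv(r)\|_{L^2(\Y)}\lesssim\|\Lambda^sf\|_B,\qquad\|\Lambda^sv(r)\|_{L^2(\Y)}\lesssim\|\Lambda^{s+1}f\|_B .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ang}, it suffices to prove the first bound for $s=0$. Let $w=\Pi_Rv$. The energy $\mathcal F=\|w'\|^2+\|w\|^2-r^{-2}\jb{\mathcal Lw,w}$ is comparable to $\|w'\|^2+\|w\|^2$. Since $[\Pi_R,K]$ is uniformly of order one, \eqref{ode} gives
\[
|\mathcal F'|\lesssim R^{-1}\mathcal F+\mathcal F^{1/2}\big(\|\tilde f\|+R^{-2}\|\Lambda v\|\big).
\]
By Proposition \ref{prop:mor}(a), the mean of $\mathcal F$ over $[R,2R]$ is $O(\|f\|_B^2)$, and the integral of the last bracket is $O(\|f\|_B)$. Gronwall's inequality gives the first bound.

Sobolev's inequality on $[R,2R]$ gives $\|(1-\Pi_R)\Lambda^sv(r)\|\lesssim R^{-1/2}\|\Lambda^{s+1}u\|_E$. Together with Lemma \ref{lem:ang}, this proves the second bound.
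\end{proof}

\subsection{The pointwise bound}

Let $d$ be the distance from $z$ to $z'$ in $\mathfrak C$. Start from $G:L^{2_*}\to L^{2^*}$, and apply \eqref{moser} on each side in turn, on balls of radius $\min(1,d/4)$. This gives $|G(z,z')|\lesssim1+d^{2-n}$, which is (i) when $r\le10\varrho$, where $\varrho=1+r'$.

Now let $r>10\varrho$. Let $f$ be supported in the unit ball about $z'$, with $\|f\|=1$. By \eqref{GB}, $\|Gf\|_{B^*}\lesssim1$. The function $u=(1-\chi(\cdot/2\varrho))Gf$ is outgoing. So $u=Gf_1$, where $f_1=-[P,\chi(\cdot/2\varrho)]Gf$ is supported in $\overline{A_{2\varrho}}$. Interior regularity on balls of unit size gives
\[
\|\Lambda^sf_1\|_B\lesssim\varrho^s\|Gf\|_{B^*}\lesssim\varrho^s,\qquad s=0,n .
\]
Take $R=2r/3$, so that the unit ball about $z$ lies in $A_R$. We split $u$ with $\Pi_R$.
\begin{itemize}
\item By Lemma \ref{lem:trace} and the Gagliardo-Nirenberg inequality on $\Y$, we have $|\Pi_Ru|\lesssim(\varrho/R)^{(n-1)/2}$ on $A_R$.
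\item The operators $(1-\Pi_R)(\Lambda/R)^{-n}$ are uniformly of order zero, hence bounded on $L^{q_0}(\Y)$. By Lemma \ref{lem:ang} and \eqref{GB},
\[
\|(1-\Pi_R)u\|_{q_0}\lesssim R^{-n}\|\Lambda^nu\|_{q_0}\lesssim(\varrho/R)^n .
\]
\end{itemize}
Now \eqref{moser} gives $|Gf(z)|\lesssim(\varrho/r)^{(n-1)/2}$. Transposing, and applying \eqref{moser} near $z'$, completes the proof of (i).

\subsection{The leading term}

Let $\varphi\in C^\infty(\Y)$ and $r'\ge c$. In the rescaled variables, $v=\mathcal R_\lambda(\cdot,x')\varphi$ is the outgoing solution of \eqref{ode} whose source $\tilde f$ is $\varphi$ times the Dirac mass at $r'$. Let $v_0=r^{(n-1)/2}u_0$ be the corresponding solution for $K=0$. By separation of variables, $v_0=\frac{\pi i}2\sqrt{rr'}H_\nu^{(1)}(r)J_\nu(r')\varphi$ for $r\ge r'$.

Subtract from $v_0$ the function $\frac i2e^{i|r-r'|}\theta(r/r')\varphi$, where $\theta\in C_c^\infty((0,\infty))$ equals $1$ near $1$. This removes the Dirac mass. The remaining source is supported where $r\sim r'$ and has size $O(\|\Lambda^2\varphi\|/r')$ in $L^2(\Y)$, so the corresponding $f$ has $\|f\|_B\lesssim\|\Lambda^2\varphi\|$. Since $\Lambda$ commutes with $P_0$, Proposition \ref{prop:mor}(a) gives $\|\Lambda^ku_0\|_E\lesssim\|\Lambda^{k+2}\varphi\|$ for all $k$.

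By uniqueness, $v-v_0=-r^{(n-1)/2}G(r^{-2}Ku_0)$. Using $R^{-1/2}\|w\|_{L^2(A_R)}\lesssim\min(1,R)\|w\|_E$, we find
\begin{align*}
\|\Lambda^{s+1}r^{-2}Ku_0\|_B&\lesssim\hbar\sum_{R\in2^{\mathbb Z},\,R\le1/\hbar}\min(1,R)\,\|\Lambda^{s+3}u_0\|_E\\&\lesssim\hbar\log(1/\hbar)\,\|\Lambda^{s+5}\varphi\| .
\end{align*}
The second bound of Lemma \ref{lem:trace} now gives (ii). This proves Theorem \ref{thm:res}. \qed

\section{The conjugate points near the tip}\label{sec:conj}

We prove Theorem \ref{thm:conj}, in the original variables. The Hessian of $x^2$ is $2g+x^3\partial_xh$. So along unit speed geodesics
\begin{equation}\label{convex}
\tfrac{d^2}{dt^2}x^2=2+O(\min(x,\delta))\ge1 .
\end{equation}

\subsection{The index form}

Fix a small $a>0$, and let $b\to0$. Let $\gamma$ be the unit speed geodesic with $\gamma(0)=(b,\sigma(\pi/2))$ and initial direction $\dot\sigma(\pi/2)$, and consider it on $[-a,a/4]$. By \eqref{convex},
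\[
x^2=b^2+t^2(1+O(b+|t|)).
\]
Write $\dot\gamma=\cos\alpha\,\partial_x+\sin\alpha\,\mathbf t$, where $\mathbf t$ is a unit vector tangent to $\Y$. By Hamilton's equations, the angular momentum $l=x\sin\alpha$ satisfies $\dot l=O(l)$, and the point $x\mathbf t\in T\Y$ moves with speed $O(1+l/x^2)=O(1+b/x^2)$.

After rescaling by $1/b$, $\gamma$ converges locally to the geodesic $(\sqrt{1+t^2},\sigma(\frac\pi2+\arctan t))$ of $\mathfrak C$. Hence, for large $N$, the vector $x\mathbf t$ is within $O(1/N)+o(1)$ of $\dot\sigma(\pi)$ when $Nb\le t\le1/N$, and of $\dot\sigma(0)$ when $Nb\le-t\le1/N$.

On vectors tangent to $\Y$ we have $\nabla\partial_x=x^{-1}\mathrm{Id}+\mathcal A$, with $\mathcal A=\frac12h^{-1}\partial_xh$. By the Riccati equation, the plane spanned by $\partial_x$ and $\mathbf t$ has sectional curvature $-h_1(x\mathbf t,x\mathbf t)/x+O(1)$.

Let $\mathbf n=\sin\alpha\,\partial_x-\cos\alpha\,\mathbf t$ be the unit normal to $\dot\gamma$ in this plane. Differentiating $\partial_x=\cos\alpha\,\dot\gamma+\sin\alpha\,\mathbf n$ shows that $\nabla_{\dot\gamma}\mathbf n$ is the component of $\mathcal A\mathbf t$ orthogonal to the plane. In particular it is bounded. Take $\theta\in C_c^\infty((-a,a/4))$ equal to $1$ near $0$. The index form of $\theta\mathbf n$ equals
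\[
\int\theta^2\,\frac{h_1(x\mathbf t,x\mathbf t)}x\,dt+O(1)=\big(\mathbf f+O(1/N)+o(1)\big)\log\frac1b+O(\log N).
\]
This is negative when $N$ is large and $b$ is small. So $z'=\gamma(-a)$ has a conjugate point $z_0$ on the segment. We have $z_0\neq z'$, because $x<x(z')$ on the rest of the segment.

\subsection{The caustic}

Suppose that $|R_\lambda|\lesssim\lambda^{(n-3)/2}$ on $U\times U'$ along a sequence $\lambda\to\infty$. Near $z'$, write $d=d(\cdot,z')$, and let $\vartheta$ be the volume density in normal coordinates. Let $\mathcal G_\lambda$ be the outgoing Euclidean Green function, and put
\[
w_\lambda=\lambda^{-(n-3)/2}(1-\chi(\lambda d))\,\mathcal G_\lambda(d),\qquad f_\lambda=\vartheta^{-1/2}(\Delta_{\R^n}-\lambda^2)w_\lambda .
\]
Then $|w_\lambda|\lesssim d^{-(n-1)/2}$, and $w_\lambda=(c_n+o(1))d^{-(n-1)/2}e^{i\lambda d}$ for $d>0$, with $c_n\ne0$. The source $f_\lambda$ is supported in $\{d\le2/\lambda\}$, and $\|f_\lambda\|_1\lesssim\lambda^{-(n-3)/2}$. Thus $u_\lambda=R_\lambda f_\lambda$ is uniformly bounded on $U$.

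For radial $w$ one has $\Delta_\C(\vartheta^{-1/2}w)=\vartheta^{-1/2}\Delta_{\R^n}w+(\Delta_\C\vartheta^{-1/2})w$. Let $v_\lambda=\varphi\vartheta^{-1/2}w_\lambda$, where $\varphi$ is a cut-off equal to $1$ near $z'$. Then $(\Delta_\C-\lambda^2)(u_\lambda-v_\lambda)$ is compactly supported. It is $O(\lambda)$ in $L^2$, and $O(1)$ in $L^2$ near $z'$. By Proposition \ref{prop:mor}(a), rescaled, $u_\lambda-v_\lambda$ is bounded in $L^2_{\mathrm{loc}}$, and
\begin{equation}\label{angl}
\int_{x>1}x^{-3}|\Lambda u_\lambda|^2\lesssim\lambda^2 .
\end{equation}

Pass to a subsequence along which $u_\lambda$ and $u_\lambda-v_\lambda$ have semiclassical measures $\mu$ and $\mu'$ \cite[Chapter 5]{Z}. Away from $z'$, the measure $\mu$ lives on unit covectors and is invariant under the geodesic flow. The same is true of $\mu'$ in a full neighbourhood of $z'$. Near $z'$, the measure of $v_\lambda$ is $|c_n|^2dt\,d\omega$ on the rays $\exp_{z'}(t\omega)$ leaving $z'$.

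We claim that no mass comes in from infinity. For $x>1$ put $\mathbf v=x^{(n-1)/2}u_\lambda$. There $K=0$, so $\mathcal L\ge0$ and
\[
\frac d{dx}\big(x^{-2}\jb{\mathcal L\mathbf v,\mathbf v}-\|\mathbf v'-i\lambda\mathbf v\|^2\big)=-2x^{-3}\jb{\mathcal L\mathbf v,\mathbf v}\le0 .
\]
On each eigenspace of $\mathcal L$ the bracket tends to zero at infinity, so it is non-negative. By \eqref{angl}, $\int_{x>1}(\tau-1)^2x^{-1}d\mu<\infty$, where $\tau$ is the radial momentum. Let $\Omega=\{\tau<0,\ x>x(z')\}$. By \eqref{convex}, an orbit in $\Omega$ stays there for negative times and goes to infinity, with $x=O(1+|t|)$. Since $\int dt/(1+|t|)$ diverges, invariance forces $\mu(\Omega)=0$.

For $\omega$ near $\dot\gamma(-a)$, the rays arriving at $z'$ with direction $\omega$ lie in $\Omega$. They carry no mass of $u_\lambda$ or of $v_\lambda$, and hence none of $\mu'$. By invariance, $\mu'$ vanishes on their continuations just beyond $z'$. So $\mu=|c_n|^2dt\,d\omega$ on these continuations, and by invariance this persists past $z_0$.

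Consider the ball of radius $s$ about the critical point of $\exp_{z'}$ which corresponds to $z_0$. Its image has volume $O(s^{n+1})$, while the mass of $\mu$ over it is at least $cs^n$. As $s\to0$, this contradicts the boundedness of $u_\lambda$ on $U$. Theorem \ref{thm:conj} is proved. \qed

\section{Application to Schr\"odinger equations}\label{sec:str}

By density we may assume that the data are regular, and we work on $[0,T]$. Throughout, $F_2$ is supported in a fixed compact set which avoids the tips.

\subsection{Strichartz estimates on $\C$}

\begin{proposition}\label{prop:cone}
If $(i\partial_t+\Delta_\C)u=F_1+F_2$, then
\begin{equation}\label{cone}
\|u\|_{\St\cap L^\infty L^2}\lesssim\|u(0)\|+\|F_1\|_{\St'}+\|F_2\|_{L^2H^{-1/2}} .
\end{equation}
\end{proposition}

\begin{proof}
First let $F_2=0$. For solutions of the rescaled equation at unit frequency, Propositions \ref{prop:key} and \ref{prop:mor}(b) give
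\[
\|u\|_{\St}+\|u\|_{L^\infty L^2}+\|u\|_E\lesssim\|u(0)\|+\|F_1\|_{\St'} .
\]
For $\lambda\in2^{\mathbb Z}$, let $u_\lambda=\psi_0(\lambda^{-2}\Delta_\C)u$ and $c_\lambda=\|u_\lambda(0)\|+\|\psi_0(\lambda^{-2}\Delta_\C)F_1\|_{\St'}$. Let $\varphi\in C_c^\infty(\C)$, so that $\varphi$ vanishes near the tip. Undoing the rescaling gives
\[
\|u_\lambda\|_{\St\cap L^\infty L^2}+\lambda^{1/2}\|\varphi u_\lambda\|_{L^2L^2}+\lambda^{-1/2}\|\varphi u_\lambda\|_{L^2H^1}\lesssim c_\lambda .
\]
By the Littlewood-Paley and Minkowski inequalities, $\|u\|_{\St\cap L^\infty L^2}^2\lesssim\sum c_\lambda^2\lesssim\|u(0)\|^2+\|F_1\|_{\St'}^2$. Since $L^2H^{1/2}=(L^2L^2,L^2H^1)_{1/2,2}$, we also get $\|\varphi u\|_{L^2H^{1/2}}^2\lesssim\sum c_\lambda^2$.

Thus the Duhamel operator maps $\St'+L^1L^2$ to $L^2H^{1/2}_{\mathrm{loc}}$. Duality and time reversal give the bound for the contribution of $F_2$.
\end{proof}

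\subsection{Strichartz estimates on $\X$}

\begin{proof}[Proof of Theorem \ref{thm:str}]
Choose a finite partition of unity $\{\varphi_j\}$ on $\X$, constant near each tip and near infinity, such that each $\varphi_j$ is supported
\begin{itemize}
\item in the neighbourhood $\{x<\delta\}$ of a tip, which we place in a cone $\C$,
\item or in the Euclidean end, which we place in the cone over the round sphere,
\item or in a small coordinate ball.
\end{itemize}
Let $(i\partial_t+\Delta_\X)u=F_1+F_2$. We apply \eqref{cone} to $\varphi_ju$ in the first two cases, and \eqref{loc2}, rescaled, in the third. The error terms are first order operators applied to $u$, supported in a compact set which avoids the tips. Hence, for some cut-off $\varphi$ vanishing near the tips,
\begin{equation}\label{glue}
\|u\|_{\St\cap L^\infty L^2}\lesssim\|u(0)\|+\|F_1\|_{\St'}+\|F_2\|_{L^2H^{-1/2}}+\|\varphi u\|_{L^2H^{1/2}} .
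\end{equation}
For a free solution on $[0,1]$, the last term is $O(\|(1+\Delta_\X)^{1/4}f\|)$. Interpolation with the conservation of the $L^2$ norm gives (ii).

Now assume \eqref{NT}. We claim that, for every compactly supported cut-off $\tilde\varphi$,
\begin{equation}\label{allw}
\sup_{w\notin\R}\jb w^{1/2}\|\tilde\varphi(\Delta_\X-w)^{-1}\tilde\varphi\|<\infty .
\end{equation}
For large $w$ this follows from \eqref{NT} and the spectral theorem. Suppose that it fails for bounded $w$. We may assume that $\tilde\varphi=1$ on a large compact set. Then there are $w_k\to w$ with $\Im w_k>0$, and $f_k\to0$ in $L^2$, such that $u_k=(\Delta_\X-w_k)^{-1}\tilde\varphi f_k$ has $\|\tilde\varphi u_k\|=1$.

Near infinity, $u_k$ is the free resolvent applied to a bounded sequence in $L^2$ with fixed compact support. For $n\ge3$ the cut-off free resolvent is continuous up to the real axis. So a subsequence converges in $L^2_{\mathrm{loc}}$ to a non-zero solution of $(\Delta_\X-w)u=0$. This solution is $H^1$ near the tips, and has the same form near infinity. Each possibility for $w$ leads to a contradiction:
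\begin{itemize}
\item if $w\notin[0,\infty)$, then $u$ would be an $L^2$ eigenfunction;
\item if $w>0$, then Rellich's theorem and unique continuation give $u=0$;
\item if $w=0$, then $u=O(|z|^{2-n})$, and integration by parts gives $\nabla u=0$.
\end{itemize}
This proves \eqref{allw}.

By Caccioppoli's inequality, duality and interpolation, $\varphi(\Delta_\X-w)^{-1}\varphi$ is uniformly bounded from $H^{-1/2}$ to $H^{1/2}$, for every cut-off $\varphi$ vanishing near the tips. When $F_1=0$, Plancherel's theorem in $t$, as in Kato \cite{Kato}, then yields
\[
\|\varphi u\|_{L^2H^{1/2}}\lesssim\|u(0)\|+\|F_2\|_{L^2H^{-1/2}} .
\]
By \eqref{glue}, the Duhamel operator maps such sources $F_2$ to $\St$. By duality and time reversal, it maps $\St'$ to $L^2H^{1/2}_{\mathrm{loc}}$. A second use of \eqref{glue} gives
\[
\|u\|_{\St\cap L^\infty L^2}\lesssim\|f\|+\|F\|_{\St'}
\]
for the solution of \eqref{schr}, uniformly in $T$. Sources in $L^1L^2$ are handled by Minkowski's inequality, and interpolation gives \eqref{str}. On $\C$, the same last step applies to \eqref{cone}.
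\end{proof}

\end{document}
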